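# TWO LAYERS PER ROUND: the width needed to approximate the maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a ReLU network that must approximate the maximum of $n$ numbers to any prescribed accuracy. Its weights may grow as the accuracy improves, but its width may not. Safran, Reichman and Valiant showed that width $O(n^{1+1/(2^k-1)})$ suffices with $2k$ hidden layers. We prove that this exponent is optimal for every $k$, with no restriction on the weights.

The main tool is a random restriction theorem that follows two consecutive layers at once. Consequences include stronger lower bounds for exact computation at every fixed number of hidden layers above two, and the optimal order $\log\log n$ for the depth of linear-width approximations.

> *Time and chance happeneth to them all.*
> Ecclesiastes 9:11

## 1. Introduction

The maximum is the standard test of what depth does for a ReLU network. Two hidden layers compute it exactly (Brunck et al., 2026), although the known constructions are exponentially wide (see Zimmermann, 2026). Far narrower networks are available once a small error is tolerated.

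**Example 1** (a round of a tournament). Write $[t]_+=\max\{t,0\}$. For nonnegative $x_1,\dots,x_b$, let
$$\varphi_\alpha(x)=\sum_i\Big[x_i-\alpha\sum_j[x_j-x_i]_+\Big]_+ .\tag{1}$$
This network has two hidden layers and width $b^2$. If the inputs are distinct, it equals their maximum for all large $\alpha$. One layer plays the matches and the other passes on the winner's value.

Safran, Reichman and Valiant (2024, henceforth [SRV]) arrange $k$ such rounds into a tournament. They obtain arbitrary accuracy with $2k$ hidden layers and width $O(n^{1+1/(2^k-1)})$. Their lower bounds are superlinear only for one or two hidden layers.

Safran (2026) proves superlinear lower bounds at every fixed depth, for exact computation. His argument reaches the exponent above with $k+1$ hidden layers instead of $2k$. He points out this gap and asks whether the base $2$ in his bound can be lowered.

We show that each round does cost two layers. For every even number of hidden layers, we determine the exponent of the optimal width. For odd numbers we improve the known bounds, but a gap remains.

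Section 2 sets out the model, Section 3 states the main theorem, and Section 4 compares it with earlier work. The proofs are completed in Appendices A and B.

**Synopsis of the argument.** We begin with all inputs tied and lower them one at a time, by smaller and smaller amounts. The inputs that remain tied are the surviving candidates for the maximum. A neuron matters only while its sign depends on how the tie is broken. Once this no longer holds for any neuron in a layer, that layer is affine and can be removed.

Suppose that a random fraction $\rho$ of the candidates survives. A neuron that compares two fixed candidates then matters with probability $\rho^2$. We would like the same bound for a neuron in the *next* layer, but there is an obstacle.

**Example 2** (a shared benchmark). For disjoint sets $B,B'$ and an index $c$ outside both, let
$$g(x)=\sum_{i\in B}[x_i-x_c]_+-\sum_{j\in B'}[x_j-x_c]_+ .$$
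If exactly one member of each set exceeds $x_c$, then $g(x)=x_i-x_j$ for these two members. So one second-layer neuron can compare any of $|B||B'|$ pairs.

In this example, both members of the pair were compared with the same input in the previous layer. Theorem 2 shows that this is the only obstacle, up to polylogarithmic factors. Such pairs are few enough to be counted separately.

## 2. Model

A *network* with $L$ hidden layers and width $w$ has at most $w$ neurons in each of $L$ layers. A neuron outputs $[A]_+$, where its *preactivation* $A$ is an affine function of the inputs and of neurons in earlier layers. The output is an affine function of the inputs and the neurons. Weights are arbitrary real numbers. We allow skip connections, but the upper bounds do not use them.

**Definition.** Let $W_L(n)$ be the least $w$ such that $\max\{x_1,\dots,x_n\}$ is a limit in measure, on $[0,1]^n$, of networks with $L$ hidden layers and width $w$.

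A lower bound on $W_L(n)$ therefore applies to approximation in every $L^p$ norm, to uniform approximation and to exact computation.

**The limit network.** Suppose that $W_L(n)\le w$, and take a sequence of networks that witnesses this. After passing to a subsequence and padding, we may assume that they share one architecture and converge almost everywhere.

Fix a nonprincipal ultrafilter on $\mathbb N$, and let ${}^*\mathbb R$ be the corresponding ultrapower of $\mathbb R$. The sequences of weights define one network $f$ over the ordered field ${}^*\mathbb R$. Writing $\operatorname{st}$ for the standard part, we have
$$\operatorname{st}f(x)=\max_i x_i\qquad\text{for almost every }x\in(0,1)^n.\tag{2}$$
We only ever evaluate $f$ at real points.

**Leading parts.** Let $A\ne0$ be an affine form with coefficients in ${}^*\mathbb R$. Let $\|A\|$ be the largest absolute value of a coefficient, including the constant term. The *leading part* of $A$ is the nonzero real affine form
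$$\bar A=\operatorname{st}(A/\|A\|).$$
If $x$ is real and $\bar A(x)\neq0$, then $A(x)$ and $\bar A(x)$ have the same sign.

Leading parts have a linear description. Every finite-dimensional real subspace $V\subset{}^*\mathbb R$ has a positive basis $\beta_1,\dots,\beta_d$ in which each $\beta_{r+1}/\beta_r$ is infinitesimal. To see this, let $\beta_1$ be the largest absolute value in a finite spanning set, and apply induction to the kernel of $v\mapsto\operatorname{st}(v/\beta_1)$.

A form with coefficients in $V$ can thus be written as $\sum_r\beta_rA^{(r)}$, with real forms $A^{(r)}$. Its leading part is a positive multiple of the first nonzero $A^{(r)}$.

**Stages and walls.** For $T\subseteq[n]$ with $|T|\ge2$, let
$$F_T=\{x\in(0,1)^n:\ x_i=x_j>x_k\text{ for all }i,j\in T,\ k\notin T\}.$$

**Definition.** A *stage of level $\ell$* is a pair $(T,\Omega)$, where $\Omega\subseteq(0,1)^n$ is open, convex and meets $F_T$. We require every neuron in the first $\ell$ layers to agree on $\Omega$ with an affine form over ${}^*\mathbb R$.

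For instance, $([n],(0,1)^n)$ is a stage of level $0$.

At a stage of level $\ell$, each preactivation $A$ in layer $\ell+1$ is an affine form on $\Omega$. Its neuron is *crossing* if $A\neq0$ and $\bar A$ vanishes on $F_T$. Equivalently, $\bar A$ has no constant term, is supported on $T$, and has coefficients summing to zero. The support of $\bar A$ is then a *wall* of the stage. Every wall has at least two elements.

A *base point* is a point $p\in\Omega\cap F_T$ at which $\bar A(p)\ne0$ for every noncrossing neuron of layer $\ell+1$ with $A\ne0$. Almost every point of $\Omega\cap F_T$ is a base point.

**Observation 1** (lowering). *Let $(T,\Omega)$ be a stage of level $\ell<L$ with base point $p$. Let $j_1,\dots,j_k$ be distinct elements of $T$, and let $S$ be the set of remaining elements, with $|S|\ge2$. Then there is a stage $(S,\Omega')$ of level $\ell$ with the following properties.*

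1. *Each neuron of layer $\ell+1$ that was noncrossing has, throughout $\Omega'$, the sign it has at $p$.*
2. *Each crossing neuron whose wall is not contained in $S$ has constant sign on $\Omega'$. This sign depends only on which element of its wall comes first in the list $j_1,\dots,j_k$.*
3. *The new walls are the old walls contained in $S$.*

*If no wall is contained in $S$, then $(S,\Omega')$ is also a stage of level $\ell+1$.*

*Proof.* For small $\varepsilon>0$, the point $p'=p-\sum_t\varepsilon^te_{j_t}$ belongs to $\Omega\cap F_S$. For a crossing neuron, $\bar A(p')=-\sum_t\varepsilon^t\bar A_{j_t}$, and the first nonzero term determines the sign. Take $\Omega'$ to be a small ball around $p'$. Property 3 follows from the description of crossing neurons by their coefficients. ∎

The next observation adapts the familiar obstruction for one hidden layer (Mukherjee and Basu, 2017).

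**Observation 2** (the last layer). *There is no stage of level $L-1$ with $|T|\ge3$.*

*Proof.* By lowering, shrinking $\Omega$ and relabelling, we may suppose that $T=\{1,2,3\}$ and that the maximum equals $\max\{x_1,x_2,x_3\}$ on $\Omega$. On $\Omega$ we have $f=A_0+\sum_hc_h[A_h]_+$, with affine forms over ${}^*\mathbb R$.

Let $\Pi=\{x_1=x_2\}$. Take $y\in\Omega\cap\Pi$ outside all the hyperplanes $\{\bar A_h=0\}$ other than $\Pi$. Near $y$, the function $f$ is affine on each side of $\Pi$. The difference between the two affine forms is
$$J=\sum_{h:\,\{\bar A_h=0\}=\Pi}\pm\,c_hA_h ,$$
which does not depend on $y$.

Suppose also that $y_3\ne y_1$. Apply (2) at $n+1$ affinely independent points on each side of $\Pi$. This shows that the coefficients of both forms are infinitely close to those of the corresponding pieces of the maximum. Hence $\operatorname{st}J=x_1-x_2$ if $y_3<y_1$, while $\operatorname{st}J=0$ if $y_3>y_1$. Both choices of $y$ are available, a contradiction. ∎

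## 3. The main theorem

Define $\kappa_1=1$ and, for $k\ge1$,
$$\kappa_{2k}=2^k,\qquad \kappa_{2k+1}=3\cdot2^{k-1}.$$
The sequence begins $1,2,3,4,6,8,12,16$. For every $j\ge1$ it satisfies
$$\kappa_{j+2}\ge2\kappa_j\qquad\text{and}\qquad\kappa_{j+2}-\kappa_{j+1}\ge\kappa_{j+1}-\kappa_j .\tag{3}$$

**Theorem 1** (Part I, Necessity). *For every fixed $L\ge2$, as $n\to\infty$,*
$$W_L(n)\ \ge\ n^{1+\frac1{\kappa_L-1}-o(1)} .$$

The second part is the construction of [SRV]. We include its short proof for completeness.

**Theorem 1** (Part II, Sufficiency). *For all $k\ge1$ and $n\ge2$,*
$$W_{2k}(n)\le6\,n^{1+\frac1{2^k-1}} .$$
*The approximating networks converge in $L^p$ for every $p<\infty$.*

Both parts are proved in Appendix A. Together they give the optimal exponent.

**Corollary 1.** *For every fixed $k\ge1$,*
$$W_{2k}(n)=n^{1+\frac1{2^k-1}+o(1)} .$$

When the depth grows with $n$, a simpler argument within the same model gives the right order.

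**Corollary 2** (linear width). *Fix $K\ge12$. The least $L$ with $W_L(n)\le Kn$ is $\Theta(\log\log n)$.*

*Proof.* For the upper bound, use Part II with $2^k-1\ge\log_2n$.

For the lower bound, let $w=Kn$ and consider a stage with $|T|=m$. Choose one pair of elements from each wall. By Turán's theorem, some $S\subseteq T$ contains none of these pairs and has
$$|S|\ge\frac{m^2}{2w+m}\ge\frac{m^2}{3w}.$$
Lowering $T\setminus S$ raises the level by one. We thus reach level $L-1$ with at least $3w(3K)^{-2^{L-1}}$ candidates, provided that this number is at least $3$. Observation 2 forces $(3K)^{2^{L-1}}>w$. ∎

## 4. Discussion

We first restate the closest earlier lower bound, counting hidden layers.

**Theorem** (Safran, 2026, Theorem 1.1). *Let $2\le L\le\log_2\log_2n-1$. A network with $L$ hidden layers that computes the maximum exactly on $[0,1]^n$ has width at least $0.1\,n^{1+1/(2^{L-1}-1)}$.*

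The exponents of $n$ compare as follows.

| Hidden layers | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| Safran's lower bound (exact) | 2 | 4/3 | 8/7 | 16/15 | 32/31 | 64/63 | 128/127 |
| Part I (exact or approximate) | **2** | 3/2 | **4/3** | 6/5 | **8/7** | 12/11 | **16/15** |
| [SRV] upper bound (approximate) | 2 | 2 | 4/3 | 4/3 | 8/7 | 8/7 | 16/15 |

In bounds of the form $n^{1+c\theta^{-L}}$, Part I lowers the base from $\theta=2$ to $\theta=\sqrt2$. By Part II, no argument that also covers approximation can lower it further.

**Accuracy and order statistics.** Dutta, Safran and Valiant (2026) approximate the median, and hence the maximum, with constant depth, linear width and exponentially small error. That error depends on $n$. Theorem 1 shows that it cannot be driven to zero at the same depth and width.

The lower bound also holds for the median itself. Fix just under half of the inputs at almost any values in $(1/2,1)$, and let the others range over $[0,1/2]$. With the right count, the median becomes the maximum of the others.

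**Origins of the method.** Keeping an independent set of candidates alive is the adversary of Valiant (1975) for parallel comparisons. Safran (2026), building on [SRV], used Turán's theorem and inputs at rapidly separated scales to remove one ReLU layer at a time. Observation 1 and the lower bound in Corollary 2 carry his argument over to limits of networks.

Random restrictions for threshold circuits appear in Impagliazzo, Paturi and Saks (1997), and are combined with anticoncentration in Kane and Williams (2016). We also use the subspace bound of Odlyzko (1988). The new ingredient is Theorem 2, which controls the next layer while the present one is being removed.

**What remains open.** For $L=2k+1$, the exponent lies between $1+1/(3\cdot2^{k-1}-1)$ and $1+1/(2^k-1)$, and we do not determine it. Our argument shows that the least error at a given width is positive, but gives no explicit bound on it. We make no claim that Part I is tight for exact computation.

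## References

- Brunck, F., Hertrich, C., Rueß, K., Stade, J. and Yehudayoff, A. (2026). Two ReLU layers is all you need. arXiv:2610.28587.
- Dutta, A., Safran, I. and Valiant, P. (2026). The median is easier than it looks: approximation with a constant-depth, linear-width ReLU network. arXiv:2602.07219.
- Impagliazzo, R., Paturi, R. and Saks, M. (1997). Size–depth tradeoffs for threshold circuits. *SIAM J. Comput.* 26, 693–707.
- Kane, D. and Williams, R. (2016). Super-linear gate and super-quadratic wire lower bounds for depth-two and depth-three threshold circuits. *STOC*.
- Mukherjee, A. and Basu, A. (2017). Lower bounds over Boolean inputs for deep neural networks with ReLU gates. arXiv:1711.03073.
- Odlyzko, A. (1988). On subspaces spanned by random selections of ±1 vectors. *J. Combin. Theory A* 47, 124–133.
- Safran, I. (2026). A depth hierarchy for computing the maximum in ReLU networks via extremal graph theory. *COLT*. arXiv:2601.01417.
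- Safran, I., Reichman, D. and Valiant, P. (2024). How many neurons does it take to approximate the maximum? *SODA*, 3156–3183.
- Valiant, L. (1975). Parallelism in comparison problems. *SIAM J. Comput.* 4, 348–355.
- Zimmermann, J. P. (2026). Two hidden layers suffice: the caterpillar net. arXiv:2610.26795.

## Appendix A. The proof of Theorem 1

**Step 1** (sufficiency). Let $u=n^{1+1/(2^k-1)}$ and $m_j=u(n/u)^{2^j}$. Then $m_0=n$, $m_k=1$ and $m_j^2/m_{j+1}=u$.

Round $j=0,\dots,k-1$ receives at most $\lceil m_j\rceil$ numbers. Split them into at most $\lceil m_{j+1}\rceil$ blocks, each of size at most $3m_j/m_{j+1}$, and apply (1) to each block. This takes two hidden layers of width at most $2m_j\cdot3m_j/m_{j+1}=6u$.

At an input with distinct coordinates, the final output equals the maximum for all large $\alpha$. The output always lies in $[0,n]$. Dominated convergence proves Part II.

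**Step 2** (removing one layer while controlling the next). Fix $0<\delta<1$ and put $C=\lceil3/\delta\rceil$. The *graph* of a stage has vertex set $T$. It joins two vertices whenever they lie in a common wall with at most $C$ elements.

**Proposition 1.** *Let $n$ be sufficiently large in terms of $\delta$, and let $w\le n^2$. Suppose that a stage of level $\ell\le L-2$ has $|T|\ge m$ and average degree at most $D$, where $D\ge1$ and $m\ge Dn^{2\delta}$. Then there is a stage of level $\ell+1$ with at least $mn^{-2\delta}/D$ candidates and average degree at most*
$$n^{2\delta}\max\Big\{D,\ \frac{w}{Dm}\Big\}.$$

*Proof.* At least half of the vertices have degree at most $2D$. Keep each of these independently with probability $n^{-\delta}$. The expected number of surviving walls with more than $C$ elements is at most $n^2n^{-\delta C}\le1/n$. By Chebyshev's inequality, with probability $1-o(1)$ at least $mn^{-\delta}/4$ vertices survive.

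Choose an outcome with this many vertices and no such wall, and lower the other vertices. We obtain a stage of level $\ell$, whose candidate set we again call $T$, with
$$m':=|T|\ge mn^{-\delta}/4 .$$
Its graph $G$ has maximum degree at most $2D$. Every wall is a clique of $G$ with at most $C$ vertices. Fix a base point for this stage.

Give the vertices of $T$ independent exponential clocks $t_v$ of mean one. Let $\operatorname{first}(W)$ be the vertex of $W$ with the smallest clock. Put
$$\rho=\frac1{16D},\qquad\tau=\ln(1/\rho),\qquad S=\{v:t_v>\tau\}.$$
For large $n$, we have $\tau\le\ln n$ and $\rho m'\ge n^\delta/64$.

Let $X$ consist of the vertices $\operatorname{first}(W)$ for walls $W\subseteq S$, and let $S'=S\setminus X$. Lower the vertices of $T\setminus S'$ in the order of their clocks. Every wall $W$ contains a lowered vertex, and the first such vertex is $\operatorname{first}(W)$. Provided that $|S'|\ge2$, Observation 1 gives a stage of level $\ell+1$ with candidate set $S'$.

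Consider a neuron in layer $\ell+2$. By Observation 1, its preactivation at the new stage is
$$a=a_0+\sum_Wa_{W,\operatorname{first}(W)}.\tag{4}$$
The sum runs over the walls of the level-$\ell$ stage. The affine forms $a_0$ and $a_{W,v}$ do not depend on the clocks.

Expand their coefficients in a basis $\beta_1,\dots,\beta_d$ as in Section 2. Then (4) is a system in the sense of Appendix B, with $I=\{0\}\cup[n]$, where $0$ indexes the constant term, and with zero slack. Call the neuron *distant* if $a\ne0$, $\bar a$ is supported on $S$, and its support contains two vertices at distance at least $3$ in $G$. By Theorem 2, the neuron is distant with probability at most $K\rho^2$, where $K$ is polylogarithmic in $n$.

Every edge of the new graph either joins two vertices of $S$ at distance at most $2$ in $G$, or comes from a distant neuron. The graph $G$ has at most $2D^2m'$ pairs at distance at most $2$. So the number of new edges is at most
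$$Y=\#\{\text{pairs in }S\text{ at distance}\le2\}+C^2\,\#\{\text{distant neurons}\},$$
and
$$\mathbb EY\le\rho^2(2D^2m'+C^2Kw).$$

Every vertex of $X$ lies in $S$ and has a neighbour in $S$. Hence $\mathbb E|X|\le2Dm'\rho^2=\rho m'/8$. Consider the events
$$|S|\ge\rho m'/2,\qquad |X|\le\rho m'/4,\qquad Y\le4\,\mathbb EY .$$
By the inequalities of Chebyshev and Markov, they fail with probabilities at most $o(1)$, $1/2$ and $1/4$. Fix an outcome in which all three hold. Then
$$|S'|\ge\frac{\rho m'}4\ge\frac{mn^{-\delta}}{256D},\qquad
\frac{2Y}{|S'|}\le4D+\frac{8C^2Kn^\delta w}{Dm}.$$
For large $n$, these give $|S'|\ge2$ and both required bounds. ∎

**Step 3** (necessity). Fix $L\ge2$ and $0<\gamma<1/(\kappa_L-1)$. Suppose that $W_L(n)\le w\le n^{1+\gamma}$ for some large $n$. Define
$$\mu_\ell=1+\gamma-\gamma\kappa_{\ell+1},\qquad d_\ell=\gamma(\kappa_{\ell+2}-\kappa_{\ell+1}),\qquad s_\ell=3\cdot2^\ell-2 .$$
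Then $\mu_{\ell+1}=\mu_\ell-d_\ell$ and $s_{\ell+1}=2s_\ell+2$. The inequalities (3) give
$$d_\ell\le d_{\ell+1}\qquad\text{and}\qquad1+\gamma-d_\ell-\mu_\ell\le d_{\ell+1}.\tag{5}$$
Since $\mu_{L-1}>0$, we may fix $\delta>0$ with $s_{L-1}\delta<\mu_{L-1}$.

We claim that, for $0\le\ell\le L-1$, there is a stage of level $\ell$ with at least $n^{\mu_\ell-s_\ell\delta}$ candidates and average degree at most $n^{d_\ell+s_\ell\delta}$.

At level $0$ there are $n$ candidates. The average degree is at most $C^2w/n\le n^{\gamma+\delta}$, as required.

For the inductive step, apply Proposition 1 with $m=n^{\mu_\ell-s_\ell\delta}$ and $D=n^{d_\ell+s_\ell\delta}$. Its hypothesis holds because $\mu_{\ell+1}>s_{\ell+1}\delta$. It leaves at least $n^{\mu_{\ell+1}-s_{\ell+1}\delta}$ candidates. By (5), the new average degree is at most
$$n^{2\delta}\max\{n^{d_\ell+s_\ell\delta},\,n^{1+\gamma-d_\ell-\mu_\ell}\}\le n^{d_{\ell+1}+s_{\ell+1}\delta}.$$

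This proves the claim. For large $n$, the stage of level $L-1$ has at least three candidates, contrary to Observation 2. As $\gamma<1/(\kappa_L-1)$ was arbitrary, Part I follows. ∎

## Appendix B. Statement and proof of Theorem 2

Fix $C\ge2$ and a graph $G$ with at most $n$ vertices. Write $N[v]$ for the closed neighbourhood of $v$.

**Definition.** A *system* consists of:

- a set $T$ of vertices of $G$;
- at most $n^2$ distinct cliques $W\subseteq T$, called *walls*, with $2\le|W|\le C$;
- a space $E=(\mathbb R^I)^d$, where $I\supseteq T$ is finite and $d\ge0$;
- a vector $a_0\in E$, and vectors $a_{W,v}\in E$ for each wall $W$ and each $v\in W$;
- a subspace $Z\subseteq E$, called the *slack*, and a *horizon* $0\le\tau\le\ln n$.

Give the vertices of $T$ independent exponential clocks of mean one. Define $a$ by (4), and let $S=\{v\in T:t_v>\tau\}$.

A vector $u\in E$ has $d$ *components* in $\mathbb R^I$. For $u\ne0$, let $\operatorname{ls}(u)$ be the support of its first nonzero component. We consider two events.

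- $\mathcal B_1$: some nonzero $u\in a+Z$ has $\operatorname{ls}(u)\subseteq S$.
- $\mathcal B_2$: some nonzero $u\in a+Z$ has $\operatorname{ls}(u)\subseteq S$, and $\operatorname{ls}(u)$ contains two vertices at distance at least $3$ in $G$.

**Theorem 2.** *For all $C$ and $b$ there is $b'$ such that, for sufficiently large $n$, every system with $\dim Z\le(\ln n)^b$ satisfies*
$$\Pr[\mathcal B_\beta]\le(\ln n)^{b'}e^{-\beta\tau}\qquad(\beta=1,2).$$

The bound does not depend on $d$, on $I$ or on the vectors. Below, *polylogarithmic* means bounded by a power of $\ln n$ that depends only on $C$ and $b$. The theorem is trivial for $\tau\le5$, so we assume $\tau>5$ whenever needed.

**Step 1** (pivots and restarts).

**Lemma 1.** *Let $E'\subseteq E$ be a subspace and let $J\subseteq I$. There is a set $P\subseteq J$, with $|P|\le\dim E'$, such that for every nonzero $u\in E'$, if $\operatorname{ls}(u)$ meets $J$ then it meets $P$.*

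*Proof.* Let $E'_r\subseteq\mathbb R^I$ consist of the $r$th components of those $u\in E'$ whose earlier components vanish. Then $\sum_r\dim E'_r=\dim E'$. For each $r$, choose at most $\dim E'_r$ coordinates in $J$ that determine the restriction to $J$ of every vector in $E'_r$. Let $P$ be the union of these choices. ∎

Let $\sigma\le\tau$ be a stopping time for the clocks, and condition on their history up to $\sigma$. Each wall containing a vertex whose clock has rung now contributes a fixed vector, which we absorb into $a_0$. The remaining clocks are again independent exponentials. We obtain a *residual system* on the remaining vertices and walls. It has horizon $\tau-\sigma$ and the same events $\mathcal B_1,\mathcal B_2$.

**Lemma 2.** *Let $\beta\in\{1,2\}$, and let $\sigma$ be a stopping time with $\Pr[\sigma>t]\le Me^{-\beta t}$ for all $t\ge0$. Suppose that, on $\{\sigma\le\tau\}$, every residual system satisfies $\Pr[\mathcal B_\beta]\le Ke^{-\beta(\tau-\sigma)}$. Then*
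$$\Pr[\mathcal B_\beta]\le\big(M+K(1+\beta M\tau)\big)e^{-\beta\tau}.$$

*Proof.* The event $\{\sigma>\tau\}$ contributes at most $Me^{-\beta\tau}$. For the rest, use
$$\mathbb E\,e^{\beta\min(\sigma,\tau)}=1+\int_0^\tau\beta e^{\beta t}\Pr[\sigma>t]\,dt\le1+\beta M\tau .\qquad∎$$

**Step 2** (reduction to a small cover). A wall is *maximal* if it is not properly contained in another wall.

**Lemma 3.** *Consider a system with polylogarithmic slack and $\tau>5$, and let $\mathcal U$ be a family of maximal walls. There are a set $A$ and a reduced system, on the same vertices and clocks, with the following properties.*

1. *$A$ is a union of polylogarithmically many members of $\mathcal U$.*
2. *The reduced system has polylogarithmic slack. Its walls are the original walls, except for the members of $\mathcal U$ that are disjoint from $A$.*
3. *Outside an event of probability at most $n^{-2}$, each event $\mathcal B_\beta$ for the original system implies $\mathcal B_\beta$ for the reduced system.*

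*Proof.* Put $q=\dim Z$ and
$$R=2q+2\lceil\ln^2n\rceil,\qquad c=\frac{2^{-C}}{(2C)!},\qquad B=\lceil2R/c\rceil,\qquad p=\frac1{eB},$$
$$M=\big\lceil p^{-C}\big(R\ln(C^2n^2+1)+\ln B+\ln^2n\big)\big\rceil .$$
The numbers $R$, $B$ and $M$ are polylogarithmic.

A subscript $\le r$ denotes truncation to the first $r$ components. The *increments* of a wall $W$ are the vectors $a_{W,u}-a_{W,v}$ with $u,v\in W$. A wall *escapes* a subspace $Y\subseteq E_{\le r}$ if one of its truncated increments lies outside $Y$. Call $r$ *rich* if every subspace of $E_{\le r}$ of dimension less than $R$ is escaped by $M$ pairwise disjoint members of $\mathcal U$.

*The reduced system.* Let $r$ be the least rich index in $\{1,\dots,d\}$, or $d+1$ if there is none. The index $r-1$ is not rich; for $r=1$ this holds because $E_{\le0}=\{0\}$. Choose a subspace $Y_*\subseteq E_{\le r-1}$ that witnesses this.

Let $A$ be the union of a maximal disjoint family of members of $\mathcal U$ that escape $Y_*$. This family has fewer than $M$ members. No member of $\mathcal U$ disjoint from $A$ escapes $Y_*$.

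Truncate all vectors to $r-1$ components. For each member of $\mathcal U$ disjoint from $A$, replace its random contribution by one fixed possible value. Take $Z_{\le r-1}+Y_*$ as the new slack. This defines a system with properties 1 and 2.

Suppose that $u\in a+Z$ witnesses $\mathcal B_\beta$. If its first nonzero component has index less than $r$, then $u_{\le r-1}$ witnesses $\mathcal B_\beta$ for the reduced system. Otherwise $r\le d$ and $u_{\le r}$ lies in
$$U_S=\{y\in E_{\le r}:\ y_{\le r-1}=0\text{ and the }r\text{th component of }y\text{ is supported on }S\}.$$
It therefore remains to prove, for a rich index $r$, that
$$\Pr[\,a_{\le r}\in U_S+Z_{\le r}\,]\le n^{-2}.\tag{6}$$
For the rest of the proof, all vectors are truncated to $r$ components.

*Time windows.* Divide $[0,1]$ into $B$ equal intervals, called windows. Each clock falls in a given window with probability at least $p$. Let $\mathcal E$ be the following event: for every window and every subspace $Y$ of dimension less than $R$, some member of $\mathcal U$ escapes $Y$ and has all its clocks in that window.

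Replacing $Y$ by the span of the increments it contains does not change which walls escape it. There are at most $C^2n^2$ increments, so at most $(C^2n^2+1)^R$ subspaces need to be considered. Richness supplies $M$ disjoint escaping walls for each. Hence
$$\Pr[\text{not }\mathcal E]\le B(C^2n^2+1)^R(1-p^C)^M\le e^{-\ln^2n}.$$

Condition on which clocks lie in each window and which exceed $1$, and suppose that $\mathcal E$ holds. Let $\xi_b$ be the total contribution to (4) of the walls whose first clock lies in window $b$. The conditioning determines this set of walls, and $\xi_b$ depends only on the order of the clocks within window $b$. Thus
$$a=\xi_0+\xi_1+\dots+\xi_B ,$$
with independent summands, where $\xi_0$ depends only on the clocks that exceed $1$.

*Each window escapes every small subspace.* We claim that, for $1\le b\le B$, every vector $y$ and every subspace $Y$ with $\dim Y<R$,
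$$\Pr[\xi_b\notin y+Y]\ge c.\tag{7}$$

By $\mathcal E$, some $W\in\mathcal U$ lies in window $b$ and has vertices $u,v$ with $a_{W,u}-a_{W,v}\notin Y$. Draw two independent clocks $t_j^0,t_j^1$ in this window for each $j\in W$, and one clock for every other vertex in the window. Form the alternating sum
$$\Delta=\sum_{\omega\in\{0,1\}^W}(-1)^{|\omega|}\,\xi_b(t^\omega).$$
Since $W$ is maximal, every other wall misses a vertex of $W$. Its contribution to $\Delta$ therefore cancels.

With probability at least $1/(2C)!$, we have
$$t_j^0<t_u^0<t_v^0<t_u^1<t_v^1<t_j^1\qquad\text{for every }j\in W\setminus\{u,v\}.$$
On this event, the terms in which some such $j$ has $\omega_j=0$ cancel in pairs, because they do not depend on $\omega_u$. The remaining four terms give $\Delta=\pm(a_{W,u}-a_{W,v})\notin Y$.

So at least one of the at most $2^C$ values $\xi_b(t^\omega)$ lies outside $y+Y$. Each has the distribution of $\xi_b$, which proves (7).

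*Anticoncentration.* Generate $\xi_b$ by drawing two independent copies $\xi_b',\xi_b''$ and choosing between them with a fair coin. Put $D_b=\xi_b'-\xi_b''$.

As long as $D_1,\dots,D_{b-1}$ have rank less than $R$, inequality (7) shows that $D_b$ raises the rank with conditional probability at least $c$. Since $cB\ge2R$, a Chernoff bound shows that $D_1,\dots,D_B$ have rank at least $R$, except with probability $e^{-R/4}$.

On that event, choose $R$ scalar coordinates on which they still have rank $R$. Now reveal the clocks that exceed $1$, which are independent of these choices. At most $R$ of the chosen coordinates belong to component $r$, and they have distinct indices in $I$. Those that are vertices with clocks above $1$ lie in $S$ independently, each with probability $e^{1-\tau}\le e^{-4}$. No other index lies in $S$. The probability that at least $R/2$ of them lie in $S$ is thus at most
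$$2^Re^{-2R}\le2^{-R}.$$

Otherwise, the vectors $D_b$ have rank at least $R/2$ modulo $U_S$. Their rank modulo $U_S+Z_{\le r}$ is then at least $R/2-q$. Choose $R/2-q$ of them that are independent in this quotient, and fix the coins of all other windows. At most one outcome of the remaining coins puts $a$ in $U_S+Z_{\le r}$. This has probability at most $2^{-(R/2-q)}$, which is Odlyzko's bound.

The total failure probability is at most
$$e^{-\ln^2n}+e^{-R/4}+2^{-R}+2^{-(R/2-q)}\le n^{-2}$$
for large $n$. This proves (6). ∎

The exceptional probability in Lemma 3 is at most $e^{-2\tau}$. It can therefore be absorbed in each of the bounds below.

**Step 3** (the bound for $\mathcal B_1$). We use induction on an upper bound $k$ for the sizes of the walls.

If $k=1$, there are no walls and $a$ is fixed. Apply Lemma 1 to $\mathbb Ra+Z$ and $J=T$. The event $\mathcal B_1$ requires $S$ to meet a set of at most $\dim Z+1$ vertices. It therefore has probability at most $(\dim Z+1)e^{-\tau}$.

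For $k\ge2$, apply Lemma 3 to the walls of size $k$. In the reduced system, each of these meets $A$. Let $\sigma$ be the largest clock in $A$, or $0$ if $A$ is empty. Then $\Pr[\sigma>t]\le|A|e^{-t}$. At time $\sigma$, the residual system has only walls of size at most $k-1$. Lemma 2 and the induction hypothesis give the bound.

**Step 4** (the bound for $\mathcal B_2$ when all walls are local). Suppose that every wall lies in $H=N[v]\cap T$ for some vertex $v$. We also allow a system with no walls, and then take $H=\varnothing$. Put $q=\dim Z$.

The clocks in $H$ determine $a$. Given these clocks, apply Lemma 1 to $\mathbb Ra+Z$ to obtain a set $P$ for $J=T\setminus H$. For each $j\in P$, apply it again to obtain a set $P_j$ for $J=T\setminus(H\cup\{j\})$. Each of these sets has at most $q+1$ elements.

Let $u$ witness $\mathcal B_2$. Any two vertices of $H$ are at distance at most $2$, so $\operatorname{ls}(u)$ meets $T\setminus H$. There are two cases.

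*Case 1: $\operatorname{ls}(u)$ also meets $H$.* Delete the coordinates in $T\setminus H$ from every component. This gives a system on $H$. The image of $u$ has the same first nonzero component as $u$, now with support $\operatorname{ls}(u)\cap H$. So this system satisfies $\mathcal B_1$.

That event depends only on the clocks in $H$. By Step 3, its probability is at most $Ke^{-\tau}$ with $K$ polylogarithmic. In addition, $S$ must meet $P$, which has conditional probability at most $(q+1)e^{-\tau}$. This case contributes at most $K(q+1)e^{-2\tau}$.

*Case 2: $\operatorname{ls}(u)\subseteq T\setminus H$.* The support has at least two elements. It therefore contains some $j\in P$ and some element of $P_j$. This case contributes at most $(q+1)^2e^{-2\tau}$.

**Step 5** (the bound for $\mathcal B_2$ in general). A system has *type $(k)$* if all its walls have size at most $k$. For $1\le h<k$, it has *type $(k,h)$* if it has type $(k)$ and there is a vertex $v\in T$ such that:

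- every wall of size $k$ contains $v$; and
- every wall not contained in $N[v]$ has size at most $h$.

Step 4 covers type $(1)$ and every type $(k,1)$. We proceed by induction along the sequence
$$(1),\ (2,1),\ (2),\ (3,1),\ (3,2),\ (3),\ \dots,\ (C).$$

*Type $(k,h)$, with $h\ge2$.* Let $\mathcal U$ consist of the walls of size $h$ that are not contained in $N[v]$. These are maximal, because a wall containing one of them also fails to lie in $N[v]$. None contains $v$, because walls are cliques.

Apply Lemma 3, and note that $v\notin A$. Let $\sigma$ be the smaller of $t_v$ and the largest clock in $A$, with $\sigma=0$ if $A$ is empty. Then
$$\Pr[\sigma>t]\le|A|e^{-2t}.$$
If $\sigma=t_v$, the residual of the reduced system has type $(k-1)$. Otherwise it has type $(k,h-1)$. Lemma 2 completes this case.

*Type $(k)$, with $k\ge2$.* Apply Lemma 3 to the walls of size $k$. Let $\sigma$ be the second largest clock in $A$, or $0$ if $|A|\le1$. Then
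$$\Pr[\sigma>t]\le|A|^2e^{-2t}.$$
At time $\sigma$, at most one vertex $v$ of $A$ remains. If none remains, the residual of the reduced system has type $(k-1)$.

Otherwise every remaining wall of size $k$ contains $v$, and so lies in $N[v]$. The residual system then has type $(k,k-1)$. Lemma 2 again applies.

There are at most $C^2$ types. Each inductive step keeps both the slack and the multiplicative factor polylogarithmic. This proves Theorem 2. ∎
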